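\documentclass[aps,amsmath,amsfonts,11pt]{revtex4}
\usepackage{amsmath,amssymb}
\begin{document}

\title{Sharp threshold for optical tristability and a full-contrast Fano line shape in a hybrid optomechanical system with a quantum dot and a Kerr medium}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
An optomechanical cavity that contains a quantum dot (QD) and a Kerr medium has been proposed as a bistable all-optical switch. We keep the saturation of the QD and determine, within mean-field theory, exactly how much QD-cavity coupling is needed for a third stable state. Three stable steady states can coexist if and only if the cooperativity exceeds an explicitly defined constant $C_*$, with $4.40<C_*<4.41$. The lower bound holds for all detunings, nonlinearities, decay rates and pump powers. With $N$ QDs the largest possible number of stable steady states is $N+2$. For purely absorptive operation the exact threshold for $k$ stable states is $2k(k-1)$, which extends the classical value $4$. Finally, we give closed formulas for mechanical parameters at which the Fano dip of a weak probe falls to zero on any selected branch, while all three branches stay stable.
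\end{abstract}

\maketitle

\section{Introduction}

Optical logic needs small elements whose state can be stored and read with light. A quantum dot (QD) in a cavity is a natural candidate, because a weak field is enough to change its response \cite{englund}. The relevant figure of merit is the cooperativity $C$. In mean-field theory a resonant two-level absorber can be bistable exactly when $C>4$ \cite{bonifacio}, and this description applies even to a single emitter when its saturation photon number is large \cite{savage}. Inhomogeneous broadening shifts the threshold \cite{krimer}.

Radiation pressure supplies a second nonlinearity \cite{aspelmeyer}. In the steady state it acts as a Kerr medium, although the motion of the mirror can destabilize the upper branch \cite{aldana}. It also produces optomechanically induced transparency (OMIT) \cite{weis} and Fano profiles \cite{fano} in the probe spectrum. Bhattacherjee and Hasan \cite{source} combined a QD, a Kerr medium and a movable mirror. With the QD inversion held fixed, they found tunable bistability and a Fano contrast of about $70\%$. The two-cavity extension of Ref.~\cite{mahajan} and a recent molecular analogue \cite{molinares} also lead to a cubic state equation, and hence to at most two stable steady states.

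More than two states are known to occur in richer models. Tristability was predicted for atoms with Zeeman sublevels and related to the butterfly catastrophe in Ref.~\cite{kitano}. Multistability has been reported for atom-assisted optomechanical cavities \cite{chang}, for cavities with a parametric amplifier \cite{shahidani} or a cross-Kerr coupling \cite{xiong}, and for a mode coupled to two transitions \cite{wang}. The work closest to ours is that of Zhang, Sohail and Yu \cite{zhang}. They observed that atomic saturation and the optomechanical nonlinearity together produce multistability, and related it to perfect absorption. To our knowledge, however, no counterpart of the sharp criterion $C>4$ is known for the third state in such a system.

Here we derive that criterion for the system of Ref.~\cite{source}. We prove that tristability is impossible up to a cooperativity $C_*\approx4.41$. For every larger cooperativity we construct three states that are stable under the full dynamics of field, QD and mirror. We then obtain sharp bounds for several QDs, and show how the stored state can be read through a Fano dip of $100\%$ contrast. All results are analytical, and the decimal numbers quoted are values of explicit formulas.

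\section{Theoretical Model}

The system consists of a cavity mode $a$, a two-level QD with lowering operator $\sigma$, and a mirror with dimensionless position $Q$ and momentum $P$. In the frame of the pump its Hamiltonian is \cite{source}
\begin{align}
H/\hbar={}&\frac{\omega_m}{2}(P^2+Q^2)+\Delta_c a^\dagger a+\Delta_d\sigma^\dagger\sigma-\frac{\kappa}{2}a^\dagger a^\dagger aa+g(a^\dagger\sigma+\sigma^\dagger a)\nonumber\\
&-\chi\omega_m a^\dagger aQ+i\sqrt{2\eta}\left[(E_l+E_pe^{-i\Delta_pt})a^\dagger-\mathrm{H.c.}\right].
\end{align}
The quantities $\Delta_c$, $\Delta_d$ and $\Delta_p$ are the cavity, QD and probe frequencies minus the pump frequency. The Kerr coefficient is $\kappa$, the QD coupling is $g$ and the scaled optomechanical coupling is $\chi$. The pump and probe amplitudes are $E_l$ and $E_p$.

Let $\eta$, $\gamma_m$, $\gamma_a$ and $\gamma_d$ be the positive decay rates of the field, the mirror, the QD coherence and the QD population. Factorizing expectation values gives
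\begin{subequations}\label{eom}
\begin{align}
\dot Q&=\omega_mP,\qquad \dot P=-\omega_mQ+\chi\omega_m|a|^2-\gamma_mP,\\
\dot a&=-(\eta+i\Delta_c)a+i\chi\omega_mQa+i\kappa|a|^2a-ig\sigma+\sqrt{2\eta}\,(E_l+E_pe^{-i\Delta_pt}),\\
\dot\sigma&=-(\gamma_a+i\Delta_d)\sigma+iga\sigma_z,\\
\dot\sigma_z&=-\gamma_d(\sigma_z+1)+2ig(a^*\sigma-a\sigma^*).
\end{align}
\end{subequations}
The last equation takes the place of the assumption $\sigma_z=-1$ made in Ref.~\cite{source}. All our statements concern Eqs.~(\ref{eom}). A steady state is called \emph{stable} when every eigenvalue of the linearized equations has a negative real part.

The cooperativity, the scaled QD detuning, the saturation photon number and the total dispersive nonlinearity are
\begin{equation}
C=\frac{g^2}{2\eta\gamma_a},\qquad \delta=\frac{\Delta_d}{\gamma_a},\qquad n_1=\frac{\gamma_d(1+\delta^2)}{8C\eta},\qquad U=\kappa+\chi^2\omega_m .
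\end{equation}
When the cavity contains $N$ QDs, each obeys its own pair of Bloch equations and has its own $C_j$, $\delta_j$ and $n_j$.

For $E_p=0$, a steady state with $n=|a_s|^2$ has $Q=\chi n$, $\sigma_z=-1/(1+n/n_1)$ and $\sigma=iga_s\sigma_z/(\gamma_a+i\Delta_d)$. The field equation becomes $Z(n)a_s=\sqrt{2\eta}E_l$, where
\begin{equation}\label{Z}
Z(n)=\eta+i(\Delta_c-Un)+\sum_{j=1}^N\frac{2\eta C_j}{(1+i\delta_j)(1+n/n_j)} .
\end{equation}
Steady states therefore correspond one to one to the solutions of
\begin{equation}\label{W}
W(n)\equiv n|Z(n)|^2=2\eta E_l^2 .
\end{equation}
We write $\Theta(n)=\mathrm{Im}\,Z(n)$ for the effective cavity detuning.

Our existence statements use the good-cavity regime $\eta\ll g\ll\gamma_a$. To reach it, multiply $\gamma_a$, $\gamma_d$, $\Delta_d$, $g^2$ and $E_l^2$ by a factor $K$, and divide $\kappa$ and $\chi^2$ by $K$. This leaves $C_j$, $\delta_j$ and the solutions $n/n_1$ unchanged. The phrase \emph{for a fast QD} will mean ``for all sufficiently large $K$''. Since $n_1\propto K$, this is also the many-photon regime for which mean-field theory is intended. Our impossibility statements need no such assumption.

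\section{Controlled optical tristability}

Counting the roots of Eq.~(\ref{W}) is not enough, because the mirror may oscillate. Appendix A proves the following criterion.

\medskip\noindent\textbf{Result 1.} \emph{A steady state with $W'(n)\le0$ is not stable. A steady state with $W'(n)>0$ and $\Theta(n)\ge0$ is stable for a fast QD. This holds for any $\omega_m$ and $\gamma_m$, and for any division of $U$ between the Kerr medium and the mirror.}

\medskip
Between two roots of positive slope there lies another root. Hence $k$ stable states require at least $2k-1$ distinct roots of Eq.~(\ref{W}).

\subsection{One quantum dot}

Put $x=n/n_1$, $\theta=\Delta_c/\eta$, $u=Un_1/\eta$, $Y=2E_l^2/(\eta n_1)$ and $\alpha=2C/(1+\delta^2)$. Equation (\ref{W}) reads
\begin{equation}\label{F}
Y=F(x)\equiv x\left[\Big(1+\frac{\alpha}{1+x}\Big)^2+\Big(\theta-ux-\frac{\alpha\delta}{1+x}\Big)^2\right].
\end{equation}
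Replacing $1+x$ by $1$ gives a cubic, and with it the bistability of Ref.~\cite{source}. The full equation is a quintic. We ask for the smallest cooperativity at which some choice of $(\theta,\delta,u,Y)$ gives it five positive roots.

To state the answer, define
\begin{equation}\label{defs}
L(h)=\frac{2(h-1)^5-\frac54(h-1)^3}{h^5},\qquad S_0=5h-1,\qquad J=h^{3/2}\Big[\Big(1-\frac1C\Big)h-5\Big],
\end{equation}
\begin{equation}\label{Phi}
\Phi_C(h)=L(h)-\frac2C-\frac{S_0^3}{4C^2(S_0^2-J^2)} .
\end{equation}
Let $C_*$ be the solution in $[4.40,4.50]$ of
\begin{equation}\label{Cstar}
\max_{6.25\le h\le7.29}\Phi_{C_*}(h)=0 .
\end{equation}
Appendix B shows that this solution exists and is unique, and proves our main result.

\medskip\noindent\textbf{Result 2.} \emph{The constant $C_*$ satisfies $4.40<C_*<4.41$.}

\emph{(a) If $C\le C_*$, there are at most two stable steady states, whatever the other parameters are.}

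\emph{(b) For every $C>C_*$ there are $\theta$, $\delta$, $u>0$ and $Y$ for which Eq.~(\ref{F}) has five distinct positive roots, all with $\Theta>0$. For a fast QD the first, third and fifth are stable. The mechanical frequency, the mechanical damping and the division of $U$ can be prescribed arbitrarily.}

\medskip
The third state thus costs only about $10\%$ more cooperativity than absorptive bistability. Either the Kerr medium or the mirror alone can supply the required $U$.

At threshold the five roots merge at $x=h-1$, where $h$ is a maximizer in Eq.~(\ref{Cstar}). This is a butterfly point. For orientation, a fivefold root with $4.40<C<4.41$ occurs at $x=5.8$, $\delta\approx-0.14$, $u\approx0.072$ and $\theta\approx1.12$.

Further above threshold the states can be well separated. Take $C=10$, $\delta=0$, $\theta=2$ and $u=1/40$. Equation (\ref{F}) gives
\begin{center}
\begin{tabular}{c|cccccc}
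$x$ & $\;0\;$ & $1$ & $9$ & $39$ & $69$ & $79$\\ \hline
$F(x)$ & $0$ & $\;124.9\;$ & $\;109.4\;$ & $\;128.7\;$ & $\;119.3\;$ & $\;123.5\;$
\end{tabular}
\end{center}
For every $120\le Y\le123$ there are five roots, and $\Theta=\eta(2-x/40)>0$ at each. For a fast QD the roots in $(0,1)$, $(9,39)$ and $(69,79)$ are stable. The first fold of the curve comes from bleaching the QD. The second comes from the Kerr and optomechanical shifts, which pull the cavity into resonance.

\subsection{Several quantum dots}

Further states require further QDs. The following limits are derived in Appendix C.

\medskip\noindent\textbf{Result 3.} \emph{(a) With $N$ QDs there are at most $N+2$ stable steady states. For every $N$ this number is attained by fast QDs that differ only in their transition frequencies.}

\emph{(b) Let $\kappa=\chi=0$ and let all cavity and QD detunings vanish. For any number of QDs, $k\ge2$ stable steady states require}
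\begin{equation}\label{kk}
C_{\rm tot}\equiv\sum_jC_j>2k(k-1).
\end{equation}
\emph{For every such $C_{\rm tot}$, a suitable set of $k-1$ fast QDs has $k$ stable steady states.}

\medskip
For $k=2$, Eq.~(\ref{kk}) is the criterion of Ref.~\cite{bonifacio}. Purely absorptive tristability needs at least two QDs and $C_{\rm tot}>12$. The hybrid system needs one QD and less than $37\%$ of this cooperativity.

\section{Controlled Fano resonance and state readout}

A weak probe can reveal which state is occupied. As in Ref.~\cite{source}, we use $a_{out}=a_{in}-\sqrt{2\eta}\,a$ and denote the normalized output power at the probe frequency by $T$. Appendix A gives the linear response, including the saturated QD and both sidebands:
\begin{equation}\label{T}
T=\left|\frac{D_0-2\eta\bar A-2(\vartheta+i\eta)M}{D_0-2\vartheta M}\right|^2,\qquad M=\frac{\mu\zeta}{1-\zeta},\qquad \zeta=\frac{\Delta_p^2+i\gamma_m\Delta_p}{\omega_m^2}.
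\end{equation}
Here $\mu=\chi^2\omega_mn$. The functions $D_0$, $\bar A$ and $\vartheta$ are defined in Eqs.~(\ref{AB}) and (\ref{D}) and are evaluated at $\lambda=-i\Delta_p$. They depend on the mirror only through $U$.

We may therefore vary $\omega_m$ and $\gamma_m$ at fixed $\chi^2\omega_m>0$ without changing these functions or any steady state. The numerator of Eq.~(\ref{T}) vanishes when $\zeta=\zeta_0$, where
\begin{equation}
\zeta_0=\frac{M_0}{\mu+M_0},\qquad M_0=\frac{D_0-2\eta\bar A}{2(\vartheta+i\eta)} .
\end{equation}
This fixes the mirror parameters as
\begin{equation}\label{design}
\omega_m=\frac{\Delta_p}{\sqrt{\mathrm{Re}\,\zeta_0}},\qquad \gamma_m=\Delta_p\,\frac{\mathrm{Im}\,\zeta_0}{\mathrm{Re}\,\zeta_0}.
\end{equation}

\medskip\noindent\textbf{Result 4.} \emph{Consider coexisting steady states with $W'>0$ and $\Theta\ge0$, such as the three of Result 2(b), and let $\chi\neq0$. Select any one of them. For every sufficiently large $\Delta_p>0$ and a fast QD, Eq.~(\ref{design}) gives positive $\omega_m$ and $\gamma_m$. With these values all the states are stable, $T=0$ on the selected state, and $T>0$ on the others.}

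\medskip
To prove this, first let $K\to\infty$. By Eq.~(\ref{limit}), $\vartheta\to\Theta$ and
\[
M_0\to-\frac{\Delta_p^2(\Theta-i\eta)}{2(\Theta^2+\eta^2)}+O(\Delta_p).
\]
For large $\Delta_p$ the number $\zeta_0$ is then close to $1$, and $\mathrm{Im}\,\zeta_0=\mu\,\mathrm{Im}M_0/|\mu+M_0|^2>0$. So $\omega_m$ and $\gamma_m$ have positive limits as $K\to\infty$, and the stability argument of Appendix A applies to every state.

Let $(n,\Theta)$ belong to the selected state and $(\tilde n,\tilde\Theta)$ to another. On the latter $M=(\tilde n/n)M_0$, and Eq.~(\ref{T}) gives
\begin{equation}\label{on}
\lim_{\Delta_p\to\infty}\lim_{K\to\infty}\tilde T=\frac{(n\Theta-\tilde n\tilde\Theta)^2+\eta^2(n-\tilde n)^2}{(n\Theta-\tilde n\tilde\Theta)^2+\eta^2n^2}\ \ge\ \min\Big\{1,\Big(1-\frac{\tilde n}{n}\Big)^2\Big\}>0 .
\end{equation}
This completes the proof.

For a fixed device $T\to1$ far from all resonances, so the dip on the selected branch has $100\%$ contrast. In the example of Sec.~III, selecting the lowest state makes the limit (\ref{on}) at least $1$ on both other states, the excess being gain supplied by the pump. Selecting the highest state makes it larger than $0.97$ on the lowest.

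When the mechanical line is narrow, the optical functions in Eq.~(\ref{T}) are nearly constant across it. The spectrum is then approximately proportional to $(\Delta_p-\Delta_0)^2/[(\Delta_p-\Delta_r)^2+\Gamma^2/4]$, where $\Delta_0$ is the zero and $\Delta_r$ and $\Gamma$ are the dressed mechanical frequency and width. This is a Fano profile with asymmetry $2(\Delta_r-\Delta_0)/\Gamma$. Perfect absorption itself is known in optomechanics \cite{zhang,yan}. Result 4 adds that it can be assigned to any one of the coexisting states without destabilizing the others.

\section{Conclusions}

Saturation of the QD allows the bistable switch of Ref.~\cite{source} to become a three-state device, and this is possible exactly when the cooperativity exceeds $C_*\approx4.41$. Each additional QD raises the maximal number of stable steady states by one. In the purely absorptive case $k$ states require a total cooperativity above $2k(k-1)$, and this bound is sharp. In the tristable device a Fano zero can be placed on any chosen branch for readout.

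These are statements about the mean-field equations. We have not estimated how fast the QD must be in the existence results. Quantum and thermal noise make the branches metastable, and their lifetimes remain to be calculated.

\section{Appendix A: Derivation of the probe transmission and the stability criterion}

Choose the phase so that $a_s=\sqrt n$, and consider perturbations proportional to $e^{\lambda t}$. For any function $f$ write $\bar f(\lambda)=f(\lambda^*)^*$. Put $w=1/(1+n/n_1)$ and $r_\pm(\lambda)=1/(\lambda+\gamma_a\pm i\Delta_d)$. The linearized Bloch equations give
\begin{align*}
ig\,\delta\sigma&=g^2r_+(w\,\delta a-\sqrt n\,\delta\sigma_z),\\
R\,\delta\sigma_z&=2g^2w\sqrt n\,\{[r_++r_-(0)]\delta a+[r_-+r_+(0)]\delta a^*\},
\end{align*}
with $R=\lambda+\gamma_d+2g^2n(r_++r_-)$. Thus $ig\,\delta\sigma=\Sigma_1\delta a+\Sigma_2\delta a^*$, where
\begin{equation}
\Sigma_1=g^2wr_+\Big[1-\frac{2g^2n[r_++r_-(0)]}{R}\Big],\qquad \Sigma_2=-\frac{2g^4nwr_+[r_-+r_+(0)]}{R}.
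\end{equation}
This is the familiar response of a driven two-level system \cite{mollow}. For several QDs the contributions add.

The mirror responds with $\delta Q=\chi\omega_m^2\sqrt n\,(\delta a+\delta a^*)/(\lambda^2+\gamma_m\lambda+\omega_m^2)$. Define
\begin{gather}
A=\lambda+\eta+i(\Delta_c-2Un)+\Sigma_1,\qquad B=-iUn+\Sigma_2,\nonumber\\
M=\frac{\mu\omega_m^2}{\lambda^2+\gamma_m\lambda+\omega_m^2}-\mu .\label{AB}
\end{gather}
With $\delta a=A_1e^{-i\Delta_pt}+A_2e^{i\Delta_pt}$ and $\lambda=-i\Delta_p$, the field equation and its conjugate become
\[
(A-iM)A_1+(B-iM)A_2^*=\sqrt{2\eta}E_p,\qquad (\bar B+iM)A_1+(\bar A+iM)A_2^*=0 .
\]
The terms in $M^2$ cancel from the determinant, which is
\begin{equation}\label{D}
D=D_0-2\vartheta M,\qquad D_0=A\bar A-B\bar B,\qquad \vartheta=\frac{A-B-\bar A+\bar B}{2i}.
\end{equation}
Hence $A_1=\sqrt{2\eta}E_p(\bar A+iM)/D$. Inserting this in $T=|1-\sqrt{2\eta}A_1/E_p|^2$ gives Eq.~(\ref{T}).

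We turn to stability. At fixed field the mirror is damped. So is the QD, since
\[
\frac{d}{dt}\left(4|\delta\sigma|^2+\delta\sigma_z^2\right)=-8\gamma_a|\delta\sigma|^2-2\gamma_d\,\delta\sigma_z^2 .
\]
Consequently $M$, $\Sigma_1$ and $\Sigma_2$ are analytic and bounded for $\mathrm{Re}\,\lambda\ge0$. In that half plane the eigenvalues of the full system are exactly the zeros of $D$.

At $\lambda=0$ one finds $M=0$, $A=Z+nZ'$ and $B=nZ'$, so $D(0)=W'(n)$. On the positive real axis $D$ is real and tends to $+\infty$. If $W'\le0$, it therefore has a zero with $\lambda\ge0$. This proves the first part of Result 1.

Under the scaling of Sec.~II, $\Sigma_{1,2}(\lambda)$ becomes $\Sigma_{1,2}(\lambda/K)$, while $Un$ and $\mu$ are unchanged. The zeros of $D$ in $\mathrm{Re}\,\lambda\ge0$ thus stay in a bounded set as $K\to\infty$. Uniformly on bounded subsets of this half plane,
\begin{equation}\label{limit}
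A\to\lambda+Z+nZ',\qquad \vartheta\to\Theta,\qquad D_0\to\lambda^2+2\Lambda\lambda+W',
\end{equation}
where
\[
\Lambda=\mathrm{Re}(Z+nZ')=\eta+\sum_j\frac{2\eta C_j}{(1+\delta_j^2)(1+n/n_j)^2}>0 .
\]
It suffices to show that the limit of $D$ has no zero with $\mathrm{Re}\,\lambda\ge0$. This reduction remains valid if $\omega_m$ and $\gamma_m$ depend on $K$ and have positive limits.

With $\Omega^2=W'+2\Theta\mu$, the zeros of the limit solve
\begin{equation}
(\lambda^2+2\Lambda\lambda+\Omega^2)(\lambda^2+\gamma_m\lambda+\omega_m^2)=c,\qquad c=2\Theta\mu\omega_m^2 .
\end{equation}
The hypotheses give $0\le c<\Omega^2\omega_m^2$. Keep the left side fixed and raise the right side from $0$ to $c$. Initially all four roots have negative real parts. No root can pass through $\lambda=0$, where the left side is $\Omega^2\omega_m^2$. At $\lambda=i\omega$ with $\omega>0$, each factor is nonzero and has its argument in $(0,\pi)$, so the product is not a nonnegative real number. The case $\omega<0$ follows by conjugation. Hence no root reaches the imaginary axis, and Result 1 follows. For a bare cavity this last step reproduces the known stability condition at red detuning \cite{aldana}.

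\section{Appendix B: Calculation of the tristability threshold}

We first express the existence of five roots as one identity among them. We then compare any five roots with five equal ones of the same harmonic mean.

\subsection{An identity for the five roots}

Five roots require $u\ne0$. Put $s=1+x$, $\tau=1+\theta/u$ and $\beta=\alpha\delta/u$. Equation (\ref{F}) has the five distinct roots $x_i=s_i-1>0$ exactly when
\begin{equation}\label{poly}
(s-1)\Big[\frac{(s+\alpha)^2}{u^2}+(s^2-\tau s+\beta)^2\Big]-\frac{Y}{u^2}s^2=\prod_{i=1}^5(s-s_i).
\end{equation}
Let $e_k$ and $\xi_k$ be the elementary symmetric polynomials of the $s_i$ and of the $x_i$. The coefficient of $s^2$ only fixes $Y$. The other coefficients give
\begin{equation}\label{vieta}
e_1=1+2\tau,\quad e_2=\tau^2+2\tau+2\beta+\frac1{u^2},\quad e_4=e_5-\frac{2\alpha}{u^2}+2\tau\beta,\quad e_5=\frac{2C\alpha}{u^2}.
\end{equation}

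Define $S=e_1-1$, the harmonic mean $h=5e_5/e_4>1$ of the $s_i$, and $\rho=\beta/\sqrt{e_5}$. Then $\rho^2=\delta^2/(1+\delta^2)<1$ and $u^{-2}=e_5/[4C^2(1-\rho^2)]$. The third relation in (\ref{vieta}) reads $S\beta=e_4-e_5+e_5/C$, that is,
\begin{equation}\label{rho}
\rho=\frac{\sqrt{e_5}}{S}\Big(\frac5h-1+\frac1C\Big).
\end{equation}
Multiplying the second relation by $S$ gives
\[
S\Big(e_2-S-\frac{S^2}{4}\Big)-2(e_4-e_5)=\frac{2e_5}{C}+\frac{S}{u^2}.
\]
Now insert $S=4+\xi_1$, $e_2=10+4\xi_1+\xi_2$ and $e_4-e_5=4+3\xi_1+2\xi_2+\xi_3-\xi_5$ on the left. The result is
\begin{equation}\label{master}
\frac{2\xi_5}{e_5}+\frac{V}{4e_5}=\frac2C+\frac{S}{4C^2(1-\rho^2)},\qquad V=4\xi_1\xi_2-\xi_1^3-8\xi_3 .
\end{equation}

The steps can be reversed. Suppose that distinct $s_i>1$ satisfy Eq.~(\ref{master}), with $\rho$ defined by Eq.~(\ref{rho}) and $\rho^2<1$. Then
\begin{equation}\label{inverse}
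\delta=\frac{\rho}{\sqrt{1-\rho^2}},\qquad u=2C\sqrt{\frac{1-\rho^2}{e_5}},\qquad \theta=u\Big(\frac S2-1\Big)
\end{equation}
satisfy Eqs.~(\ref{vieta}). So Eq.~(\ref{poly}) holds for some $Y$, and $Y=F(x_1)>0$.

If all $s_i$ equal $h$, then $S=S_0$ and $\rho=-J/S_0$. The left side of Eq.~(\ref{master}) minus the right side is then $\Phi_C(h)$.

\subsection{Estimates at fixed harmonic mean}

Write $y=1/h$, $b=(1-y)^3$ and $\bar s=e_1/5=h(1+\varepsilon)$. For distinct roots $\varepsilon>0$, and $S-S_0=5h\varepsilon$. The arithmetic-geometric mean inequality and Maclaurin's inequalities for the numbers $1/s_i$ give
\begin{equation}\label{means}
\frac{\xi_5}{e_5}=\prod_i\Big(1-\frac1{s_i}\Big)\le(1-y)^5,\qquad h^4\bar s\le e_5\le\bar s^{\,5},\qquad \sum_{i<j}\frac1{s_is_j}\le10y^2 .
\end{equation}
We need two bounds on $V$:
\begin{equation}\label{Vb}
\frac{V}{e_5}\le\min\{1,10y^2\},\qquad\qquad \frac{V}{e_5}\le y^2(28\varepsilon-5b).
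\end{equation}

The first rests on the Schur-type inequality $\xi_3-V\ge0$, a case of the test for symmetric cubics in Ref.~\cite{clr}. For completeness, minimize $\xi_3-V$ over $x_i\ge0$ at fixed $\xi_1$, and take a minimizer with the fewest nonzero entries. At fixed $x_i+x_j$ the function is affine in $x_ix_j$. If two nonzero entries differed, its slope would have to vanish, and one entry could be moved to zero. So the minimizer has $k$ equal nonzero entries $x$, and its value is $x^3k(k-2)(k-3)/2\ge0$. The first bound follows because $\xi_3\le e_5$ and $\xi_3/e_5\le\sum_{i<j}1/(s_is_j)$.

For the second bound put $\bar x=\bar s-1$ and $d_i=s_i-\bar s$. In terms of the power sums $p_k=\sum_ix_i^k$,
\[
V=-\tfrac13p_1^3+2p_1p_2-\tfrac83p_3=-5\bar x^3+\sum_id_i^2\Big(2\bar x-\tfrac83d_i\Big).
\]
We use the three relations
\[
\bar x\ge\bar s(1-y),\qquad \sum_i\frac{d_i^2}{s_i}=5\bar s\varepsilon,\qquad s_i\Big(2\bar x-\tfrac83d_i\Big)\le\tfrac13s_i(14\bar s-8s_i)\le\tfrac{49}{24}\bar s^2 .
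\]
They give $V\le\bar s^3(\ell\varepsilon-5b)$ with $\ell=245/24<10.3$. By (\ref{means}), $\bar s^3/e_5$ lies between $y^2(1+\varepsilon)^{-2}$ and $y^2(1+\varepsilon)^2$. There are three cases.
\begin{itemize}
\item If $\ell\varepsilon\le5b$, use $(1+\varepsilon)^{-2}\ge1-2\varepsilon$ and $b\le1$ to get $V/e_5\le y^2[(\ell+10)\varepsilon-5b]$.
\item If $\ell\varepsilon>5b$ and $\varepsilon\le3/5$, then $V/e_5\le y^2(2.56\,\ell\varepsilon-5b)$.
\item If $\varepsilon>3/5$, then $28\varepsilon-5b>10$ and the first bound suffices.
\end{itemize}
The second bound in (\ref{Vb}) holds in each case.

Finally, $e_5\ge h^5$ and Eq.~(\ref{rho}) imply $J^2/S^2\le\rho^2<1$. Equation (\ref{master}) therefore yields the necessary condition
\begin{equation}\label{nec}
L(h)+\frac{7(S-S_0)}{5h^3}\ \ge\ \frac2C+\frac{f(S,J)}{4C^2},\qquad f(S,J)=\frac{S^3}{S^2-J^2}.
\end{equation}
With $r=J/S$ and $|r|<1$ we have
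\begin{equation}\label{f}
\partial_Sf=\frac{1-3r^2}{(1-r^2)^2},\qquad \partial_Jf=\frac{2r}{(1-r^2)^2},\qquad f\ge S(1+r^2)\ge\frac{48}{49}S+\frac27J .
\end{equation}

\subsection{The constant $C_*$}

Introduce
\begin{equation}
\Psi_C(h)=L(h)-\frac2C-\frac1{4C^2}\Big(\frac{48}{49}S_0+\frac27J\Big).
\end{equation}
By (\ref{f}), $\Psi_C\ge\Phi_C$ wherever $J^2<S_0^2$. For $h\ge5$ and $C\ge4$, the function $\Psi_C$ is concave in $h$, because
\begin{align*}
L''&=-20y^3(1-y)^3(1-3y)-\tfrac{15}2y^4(1-y)(1-5y+5y^2)<0,\\
J''&=\tfrac{15}{4}h^{-1/2}[(1-1/C)h-1]>0 .
\end{align*}
In the same range it increases with $C$, because
\[
C^3\partial_C\Psi_C=2C+\tfrac{24}{49}S_0+\tfrac17h^{3/2}\Big[\Big(1-\frac3{2C}\Big)h-5\Big]\ge8+\tfrac5{56}h^{3/2}(h-8)>0 .
\]

At $h=6.8$ we have $S_0=33$, $L=0.886096$ and $L'=0.118119$. The values needed below are, to the digits shown,
\begin{subequations}
\begin{align}
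\Phi_{4.41}(6.8)&=0.886096-0.453515-0.432522>0,\label{n1}\\
\Psi_{4.41}(6.25)&=0.81746-0.45351-0.37132<0,\label{n2}\\
\Psi_{4.41}(7.29)&=0.9413-0.4535-0.4924<0,\label{n3}\\
\Psi_{4.40}(6.8)&=0.88610-0.45455-0.43409<-0.002,\label{n4}\\
\Psi'_{4.40}(6.8)&=0.11812-0.11748\in(0,0.001).\label{n5}
\end{align}
\end{subequations}
Let $I=[6.25,7.29]$. A concave function lies below its tangent, so (\ref{n4}) and (\ref{n5}) give
\begin{equation}\label{neg}
\Psi_{4.40}(h)<0\qquad\text{for all }h\in I .
\end{equation}

Now consider the rectangle $h\in I$, $4.40\le C\le4.50$. There $J$ increases with both variables, so $-2.7<J<13.2$. Since $S_0\ge30.25$, we have $J^2/S^2<1/5$ for all $S\ge S_0$. By (\ref{f}),
\begin{equation}\label{slopes}
\partial_Sf\ge5/8,\qquad |\partial_Jf|\le1.4 .
\end{equation}
Using $h^{5/2}<144$, we find on the rectangle
\[
C^3\partial_C\Phi_C=2C+\frac f2-\frac{h^{5/2}}{4C}\partial_Jf>8+15-12>0 .
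\]
Thus $\max_I\Phi_C$ is continuous and strictly increasing in $C$. It is negative at $4.40$ by (\ref{neg}) and positive at $4.41$ by (\ref{n1}). Equation (\ref{Cstar}) therefore has a unique solution, and $4.40<C_*<4.41$.

\subsection{Necessity of $C>C_*$}

Assume that there are five distinct roots and that $C\le4.41$. We show in four steps that $C>C_*$.

\emph{Step 1: $h>5$.} Since $y(1-y)^4\le256/3125$, we have $2(1-y)^5\le0.164(h-1)$. The right side of Eq.~(\ref{master}) is at least $2/C+S_0/(4C^2)\ge0.504+0.064(h-1)$. With (\ref{means}) and the first bound in (\ref{Vb}), this gives
\[
\frac{h-1}{10}+\min\Big\{\frac14,\frac5{2h^2}\Big\}>\frac12 .
\]
For $h\le3$ the left side is at most $0.45$. On $[3,5]$ the convex function $(h-1)/10+5/(2h^2)$ is at most $1/2$, as its end values show. Hence $h>5$, and so
\begin{equation}\label{small}
\frac{7}{5h^3}<0.0112<\frac{48}{49}\cdot\frac1{4C^2}.
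\end{equation}

\emph{Step 2: $C>4$.} Insert $f\ge S$ in (\ref{nec}) and use (\ref{small}). This gives $L\ge2/C+S_0/(4C^2)$. The function $2(1-1/h)^5$ is concave for $h\ge3$, and its tangent at $h=9$ gives
\[
L<0.42+0.078h<\frac12+\frac{S_0}{64}.
\]
The two inequalities are incompatible for $C\le4$.

\emph{Step 3: $h\in I$ and $C>4.40$.} Insert the last bound of (\ref{f}) in (\ref{nec}) and use (\ref{small}) again. This gives $\Psi_C(h)\ge0$, and hence $\Psi_{4.41}(h)\ge0$. By (\ref{n1})--(\ref{n3}), the concave function $\Psi_{4.41}$ is positive at $6.8$ and negative at both ends of $I$. Hence $h\in I$. Equation (\ref{neg}) and monotonicity in $C$ then force $C>4.40$.

\emph{Step 4: comparison with equal roots.} We are now in the rectangle, where (\ref{slopes}) gives $f(S,J)\ge f(S_0,J)+\frac58(S-S_0)$. So (\ref{nec}) implies
\[
\Phi_C(h)\ge\Big(\frac{5}{32C^2}-\frac7{5h^3}\Big)(S-S_0)\ge(0.008-0.006)(S-S_0)>0 .
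\]
Since $\max_I\Phi_C$ increases strictly and vanishes at $C_*$, we conclude that $C>C_*$. Three stable states need five distinct roots, so Result 2(a) follows.

\subsection{Sufficiency of $C>C_*$}

Fix $C>C_*$. We first find $h_0>5$ at which $J>-3$, $J^2<S_0^2$ and $\Phi_C>0$. For $C\le4.5$, take a maximizer of $\Phi_C$ in $I$. For $C>4.5$, take $h_0=5C/(C-1)<45/7$. Then $J=0$ and
\[
\Phi_C(h_0)=\frac{S_0}{4}\Big[\frac{15h_0^2-10h_0+3}{h_0^5}-\frac1{C^2}\Big].
\]
The first fraction in the bracket decreases with $h_0$ and exceeds $0.05$ at $45/7$. Since $1/C^2<0.05$, the bracket is positive.

As $h$ grows from $h_0$, $J$ increases and $J/S_0$ eventually reaches $1$. On approaching the first such point, $\Phi_C\to-\infty$. So there is $h_1>h_0$ with $\Phi_C(h_1)<0$ and with $J^2<S_0^2$ on $[h_0,h_1]$.

Now set $s_i=z+i\nu$ for $i=1,\dots,5$, with $z\in[h_0,h_1]$ and small $\nu>0$. By uniform continuity $\rho^2<1$ on the whole interval. The difference between the two sides of Eq.~(\ref{master}) has opposite signs at its ends, so it vanishes at some $z$. Equation (\ref{inverse}) then supplies parameters with five distinct positive roots and $u>0$.

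It remains to check the sign of $\Theta=\eta u(\tau-s-\beta/s)$. At $\nu=0$ and $z=h$, the last factor is
\[
\frac{3h-1}{2}+\frac{Jh^{3/2}}{S_0}.
\]
The first term exceeds $7$. The second is negative only if $-3<J<0$, which requires $h<6.5$, and it then exceeds $-3$. Hence $\Theta>0$ at all five roots for small $\nu$.

The five roots of the quintic are simple and $F(0)=0<Y$. The first, third and fifth therefore have positive slope. Result 1 now gives Result 2(b).

\section{Appendix C: Calculations for several quantum dots}

\emph{Result 3(a).} Multiplying Eq.~(\ref{W}) by $\prod_j(1+n/n_j)^2$ gives a polynomial equation of degree at most $2N+3$. Hence there are at most $N+2$ stable steady states.

To attain this number, let $q=169$ and take $N$ QDs with the same $g$, $\gamma_a$ and $\gamma_d$, each of cooperativity $C\ge2q^N$. No attempt is made to optimize this value. Put $n_*=C\gamma_d/(32\eta)$ and choose $\delta_j\le0$ with $1+\delta_j^2=C^2/(4q^{2j})$, so that $n_j=n_*q^{-2j}$. Set $\Delta_c=2\eta$, $U=2\eta/n_*$ and $\sqrt{2\eta}E_l=0.99\,\eta\sqrt{n_*}$. With $r=\sqrt{n/n_*}$, Eq.~(\ref{W}) becomes
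\begin{equation}\label{many}
\Big|\,r[1+2i(1-r^2)]+\sum_{j=1}^Ne^{i\phi_j}\frac{4q^jr}{1+q^{2j}r^2}\Big|=0.99,\qquad \phi_j=-\arctan\delta_j\in[0,\pi/2).
\end{equation}

For $r\le1$ all terms lie in the first quadrant, so the modulus of the sum is at least that of each term. It is therefore at least $2$ at $r=q^{-j}$, and at least $1$ at $r=1/\sqrt2$ and at $r=1$. At $r=q^{1/2-j}$ and at $r=\sqrt{5/6}$, the triangle inequality bounds it above by
\[
\frac1{13}\Big(\sqrt5+\frac{8}{1-1/q}\Big)<0.8\qquad\text{and}\qquad\sqrt{\frac{25}{27}}+\frac{4\sqrt{6/5}}{q-1}<0.989,
\]
respectively. It vanishes at $r=0$. Equation (\ref{many}) thus has $2N+3$ roots in $(0,1)$. They are simple by the degree count, and all have $\Theta>0$. By Result 1, the $N+2$ roots of positive slope are stable for fast QDs.

\emph{Result 3(b).} Here put $r=\sqrt n$ and $E=\sqrt{2/\eta}\,E_l$. Combine QDs with equal $n_j$ by adding their cooperativities. Equation (\ref{W}) reads
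\begin{equation}\label{foster}
r+\sum_j\frac{2C_j}{1/r+r/n_j}=E .
\end{equation}
For complex $r$, the real part of the left side has the sign of $\mathrm{Re}\,r$. All roots $r_i$ therefore have positive real parts. After clearing denominators, the two highest and the two lowest coefficients give
\begin{equation}\label{sum}
\sum_ir_i=E,\qquad \sum_i\frac1{r_i}=\frac{1+2C_{\rm tot}}{E}.
\end{equation}
Suppose that there are $k$ stable states. Keep $2k-1$ distinct real roots and drop the others, which cannot increase either sum. The Cauchy--Schwarz inequality is strict for unequal numbers, so $1+2C_{\rm tot}>(2k-1)^2$. This is Eq.~(\ref{kk}).

Conversely, given such a $C_{\rm tot}$, choose $2k-1$ distinct positive numbers $r_i$ with $(\sum_ir_i)(\sum_i1/r_i)=1+2C_{\rm tot}$. Let $p_e$ and $p_o$ be the even and odd parts of $\prod_i(r+r_i)$. All zeros of this polynomial lie in the open left half plane. By the Hermite--Biehler theorem \cite{gantmacher}, the ratio of its odd and even parts then has the expansion
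\[
\frac{p_o}{p_e}=c_0r+\sum_{j=1}^{k-1}\frac{c_jr}{1+r^2/n_j},\qquad c_0,\ c_j,\ n_j>0,
\]
known in circuit theory as Foster's form. Take $2C_j=c_j/c_0$ and $E=1/c_0$, and realize $n_j$ by the population decay rate $8C_j\eta n_j$. Equation (\ref{foster}) becomes $p_e-p_o=\prod_i(r_i-r)=0$, and Eq.~(\ref{sum}) shows that the total cooperativity is the prescribed one. There are $k$ roots of positive slope, all with $\Theta=0$. They are stable for fast QDs by Result 1.

\end{document}
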